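\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Theta divisors and Lagrangian fibrations on Hilbert schemes of
  K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sawon's theorem that $\Hilb^gS$ is a
Lagrangian fibration when $S$ is a K3 surface whose Picard group is
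generated by a class of square $2(g-1)n^2$, with $g,n\geq 2$. The
fibration is defined by determinants of evaluation maps. A dimension
count for one stable sheaf on $S$ shows that these determinants have
no common zero.
\end{abstract}

\section{Introduction}

How directly can one see that a Hilbert scheme of points on a K3
surface is fibred by Lagrangian tori?

Let $S$ be a complex projective K3 surface and let $X:=\Hilb^gS$, with
$g\geq 2$. By Beauville~\cite{beauville83}, $X$ is a simply connected
projective manifold of dimension $2g$ with a holomorphic symplectic
form $\sigma$, and as a Hodge structure
$$\HH^2(X,\ZZ)=\HH^2(S,\ZZ)\oplus\ZZ\delta,$$
where $2\delta$ is the class of the divisor of non-reduced subschemes.
The Beauville-Bogomolov form $q$ makes this sum orthogonal, restricts
to the intersection form on $\HH^2(S,\ZZ)$, and has
$q(\delta)=-2(g-1)$. It satisfies the Fujiki relation
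\begin{equation}
\label{fujiki}
\int_Xa^{2g}=\frac{(2g)!}{2^gg!}\,q(a)^g\qquad
\mbox{for all }a\in\HH^2(X,\CC)
\end{equation}
(see~\cite{fujiki87}, and Section 1 of~\cite{markushevich06} for the
constant). By a {\em Lagrangian fibration\/} we mean a surjective
morphism with connected fibres whose general fibre is a
$g$-dimensional complex torus on which $\sigma$ vanishes. The
pull-back of an ample class from the base is then isotropic for $q$.
If $S$ contains a curve $C$ with $C^2=2(g-1)n^2$ then $C-n\delta$ is
isotropic, and one would like to know that it arises in this way.

For general $S$ and $n\geq 2$, Hassett and Tschinkel~\cite{ht00} found
a fibration when $g=2$, and Iliev and Ranestad~\cite{ir07} found one
when $g=3$ and $n=2$. The general case is the main result of
Sawon~\cite{sawon07}; the existence of a rational fibration was proved
independently by Markushevich~\cite{markushevich06}. Our purpose is to
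give a simpler proof of

\begin{thm}[Sawon~\cite{sawon07}]
\label{main}
Fix integers $g\geq 2$ and $n\geq 2$. Suppose that the Picard group of
the K3 surface $S$ is generated by a smooth curve $C$ with
$C^2=2(g-1)n^2$. Then there is a Lagrangian fibration
$\pi:\Hilb^gS\rightarrow\PP^g$, and $\pi^*\cO(1)$ has class
$C-n\delta$.
\end{thm}

The proof in~\cite{sawon07} uses a twisted Fourier-Mukai equivalence
to identify $X$ with a moduli space of twisted sheaves on a second K3
surface. The identification is at first only birational, and an
argument of Yoshioka with the inverse transform shows that it is
regular. The theorem can also be recovered from the work of Bayer and
Macr{\`i}~\cite{bm14}, which combines such equivalences with
wall-crossing for Bridgeland stability conditions. Finally, a nef
isotropic class is now known to define a fibration, by
Markman~\cite{markman14} and Matsushita~\cite{matsushita17} on
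deformations of Hilbert schemes, and by the recent
preprints~\cite{em26,openai26} in general. To apply these deep results
one must still prove that $C-n\delta$ is nef.

We will work only with ordinary sheaves on $S$, and deduce the theorem
from

\begin{prp}
\label{vanishing}
With the hypotheses of Theorem~\ref{main}, let $Z\subset S$ be any
subscheme of length $g$. Then there is a vector bundle $E$ on $S$, of
rank $n$ and determinant $\cO(C)$, such that $\HH^i(S,E\otimes I_Z)=0$
for all $i$.
\end{prp}

Each such $E$ defines a theta divisor of class $C-n\delta$ which
avoids the point $Z\in X$. The linear system is therefore base-point
free, and the rest follows from~(\ref{fujiki}). For general $Z$ the
proposition is proved directly in Section 4 of~\cite{sawon07}; the
difficulty is to reach every $Z$. If it failed for some $Z$, we could
extend $I_Z$ by $g+1$ general members of a two-dimensional family of
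stable bundles. The extension would be stable, with a $2g$-dimensional
space of first order deformations. But we will see that each of the
$g+1$ bundles contributes two dimensions to this space.

Besides~(\ref{fujiki}) and textbook material, the proof needs only
Mukai's theorem that the moduli space of these bundles is non-empty
and smooth, which is also the starting point
of~\cite{sawon07,markushevich06}. It uses no derived equivalences,
twisted sheaves, Bridgeland stability, or Torelli theorems, and we do
not need to know that the moduli space is a K3 surface. On the other
hand, the Fourier-Mukai method goes beyond the statement of the
theorem by describing the fibres as compactified Jacobians, and ours
does not.

Several ingredients are borrowed. The bundles are those of Sawon and
Markushevich, up to dualizing. Lemma~\ref{stable} is a variant of the
stability lemmas of Yoshioka~\cite{yoshioka99a,yoshioka99b}, who used
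extensions by a rigid bundle to estimate Brill-Noether loci. The
closest precedent for our count is his argument in Section 5
of~\cite{sawon07}, which builds one stable twisted sheaf out of many
members of a family and then applies the Bogomolov inequality.
Producing sections from cohomologically orthogonal bundles is familiar
from Faltings~\cite{faltings93}. Our use of the Fujiki relation
follows Matsushita~\cite{matsushita99}, and the divisibility by $g!$
in Section 5.2 is exploited by Debarre, Huybrechts, Macr{\`i}, and
Voisin~\cite{dhmv24}. What appears to be new is the direct proof of
Proposition~\ref{vanishing} in Section 4.

\section{A motivating example}

This section is not needed for the proof. Take $g=n=2$, so that $S$ is
the base locus of a net of quadrics in $\PP^5$. Identify a smooth
quadric of the net with the Grassmannian $\mathrm{Gr}(2,4)$, and let
$E$ be the restriction to $S$ of the dual of the universal subbundle
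(Example 0.9 in Mukai~\cite{mukai84}). The sections of $E$ come from
linear forms on $\CC^4$, and on the quadric they vanish along the
planes of one ruling. Hence $E\otimes I_Z$ has a non-zero section
exactly when the line spanned by $Z$ lies on the quadric.

If this happened for all smooth quadrics of the net then the line
would lie on $S$, which is impossible when $\Pic S=\ZZ C$. This is the
geometry behind Proposition~\ref{vanishing} in the first case. In
general, the stability of the extension in Lemma~\ref{stable} will
take the place of the absence of lines.

\section{A family of stable bundles}

From now on $S$, $C$, $g$, and $n$ are as in Theorem~\ref{main}. We
recall some standard facts (see Huybrechts and Lehn~\cite{hl10}). The
Mukai vector of a coherent sheaf $G$ on $S$ is
$v(G):=(\rk G,c_1(G),\chi(G)-\rk G)$. With the pairing
$$\langle(r,c,s),(r',c',s')\rangle:=c\cdot c'-rs'-r's,$$
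the Riemann-Roch formula reads
$$\chi(G,G'):=\sum_i(-1)^i\dim\Ext^i(G,G')=-\langle v(G),v(G')\rangle.$$
We write $\circ$ for the Yoneda product. Serre duality says that the
pairing
$$\Ext^{2-i}(G',G)\times\Ext^i(G,G')\stackrel{\circ}{\longrightarrow}
\Ext^2(G,G)\stackrel{\mathrm{tr}}{\longrightarrow}\CC$$
is perfect.

If $G$ has rank $r>0$ and $c_1(G)=kC$, we normalize its slope to be
$\mu(G):=k/r$. A torsion free sheaf is {\em $\mu$-stable\/} if all
non-zero subsheaves of smaller rank have smaller slope, or
equivalently, if all non-zero torsion free quotients of smaller rank
have larger slope. The endomorphisms of a $\mu$-stable sheaf $G$ are
scalars, so Riemann-Roch and Serre duality give
\begin{equation}
\label{ext}
\dim\Ext^1(G,G)=v(G)^2+2.
\end{equation}

The ideal sheaf of a subscheme of length $g$ has Mukai vector
$v:=(1,0,1-g)$. Put $w:=(n,-C,(g-1)n)$. Then
\begin{equation}
\label{pairings}
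v^2=2g-2,\qquad\langle v,w\rangle=0,\qquad w^2=0.
\end{equation}
We quote two results of Mukai.
\begin{itemize}
\item On a K3 surface of Picard number one, every primitive isotropic
  algebraic Mukai vector of positive rank is the Mukai vector of a
  semi-stable sheaf (Section 5 of~\cite{mukai87}; see also Theorem 0.1
  of~\cite{yoshioka99b}).
\item The moduli space of stable sheaves on a K3 surface is smooth,
  with tangent space $\Ext^1(A,A)$ at $A$, and locally in the analytic
  topology it carries a universal sheaf (\cite{mukai84}; see also
  Chapters 4 and 6 of~\cite{hl10}).
\end{itemize}
No sheaf of rank less than $n$ has slope $-1/n$, so a semi-stable
sheaf with Mukai vector $w$ is $\mu$-stable. These sheaves are
therefore parametrized by a non-empty smooth surface $M$. The next two
lemmas are also Mukai's~\cite{mukai87}; we include their proofs.

\begin{lem}
\label{free}
Each $A\in M$ is a vector bundle.
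\end{lem}

\begin{prf}
The vector bundle $A^{\vee\vee}$ is $\mu$-stable, with Mukai vector
$w+(0,0,m)$ where $m$ is the length of $A^{\vee\vee}/A$.
By~(\ref{ext}) we have $2-2nm\geq 0$. As $n\geq 2$, this forces $m=0$.
\end{prf}

\begin{lem}
\label{schur}
Let $A\in M$, and let $Q$ be a $\mu$-stable sheaf with
$\mu(Q)\leq-1/n$. Then any non-zero map $A\rightarrow Q$ is an
isomorphism. If $A$ and $A'$ are distinct points of $M$, then
$\Ext^i(A,A')=0$ for all $i$.
\end{lem}

\begin{prf}
The image $J$ of the map satisfies $-1/n\leq\mu(J)\leq\mu(Q)$, so the
slopes of $A$, $J$, and $Q$ agree. By stability their ranks agree too.
Thus $A\subset Q\subset Q^{\vee\vee}$, where the outer terms are vector
bundles of the same rank and determinant. The determinant of the
inclusion is a non-zero constant, so all three sheaves are equal.

In particular $\Hom(A,A')=\Hom(A',A)=0$. The remaining groups vanish
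by Serre duality and because $\chi(A,A')=-w^2=0$.
\end{prf}

\section{Vanishing of cohomology}

In this section we prove Proposition~\ref{vanishing}. Fix a subscheme
$Z$ of length $g$ and write $I:=I_Z$. This is a $\mu$-stable sheaf of
slope zero, so for $A\in M$ we have
$\Ext^2(A,I)\cong\Hom(I,A)^{\vee}=0$. Also $\chi(A,I)=0$
by~(\ref{pairings}), and hence
\begin{equation}
\label{equal}
\dim\Hom(A,I)=\dim\Ext^1(A,I)=\dim\Ext^1(I,A).
\end{equation}
Let $U\subset M$ be the set on which this number takes its minimum
value. It is non-empty, and open by semi-continuity, so it is
infinite. We must show that the minimum is zero.

\subsection{Preliminaries}

We begin with a familiar fact from Brill-Noether theory: the Petri map
vanishes where the cohomology does not jump.

\begin{lem}
\label{petri}
Let $A\in U$. For all $\phi\in\Hom(A,I)$, $e\in\Ext^1(I,A)$, and
$\xi\in\Ext^1(A,A)$ we have
$$e\circ\phi=0\in\Ext^1(A,A)\qquad\mbox{and}\qquad
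\xi\circ e=0\in\Ext^2(I,A).$$
\end{lem}

\begin{prf}
We first show that $\phi\circ\xi=0$. Map a small disc $\Delta$, with
coordinate $t$, to $U$ so that the origin goes to $A$ with tangent
vector $\xi$. Let $\mathcal{A}$ be the corresponding vector bundle on
$S\times\Delta$. The sheaf
$\mathcal{A}^{\vee}\otimes\mathrm{pr}_S^*I$ is flat over $\Delta$,
and $\dim\Hom(\mathcal{A}_t,I)$ is constant. By Grauert's theorem,
after shrinking $\Delta$ we can extend $\phi$ to a map
$\mathcal{A}\rightarrow\mathrm{pr}_S^*I$. Modulo $t^2$ this is a map
$$\mathcal{A}/t^2\mathcal{A}\rightarrow I\oplus tI$$
of sheaves on $S$ which commutes with $t$. Its source is the extension
$$0\rightarrow A\stackrel{t}{\longrightarrow}
\mathcal{A}/t^2\mathcal{A}\rightarrow A\rightarrow 0$$
with class $\xi$, and its second component restricts to $\phi$ on the
subsheaf $A$. Therefore $\phi\circ\xi=0$ in $\Ext^1(A,I)$.

It follows that $(e\circ\phi)\circ\xi=0$ for every $\xi$, so
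$e\circ\phi=0$ by Serre duality. In turn $(\xi\circ e)\circ\phi=0$ for
every $\phi$, so $\xi\circ e=0$ by Serre duality again.
\end{prf}

\begin{lem}
\label{stable}
Let $A_1,\ldots,A_N$ be distinct points of $M$, and let
$e_i\in\Ext^1(I,A_i)$ be non-zero classes. Put $B:=\bigoplus_iA_i$,
and let
\begin{equation}
\label{extension}
0\rightarrow B\stackrel{\iota}{\longrightarrow}F\rightarrow
I\rightarrow 0
\end{equation}
be the extension with class $e:=(e_1,\ldots,e_N)$. Then $F$ is
$\mu$-stable.
\end{lem}

\begin{prf}
The sheaf $F$ is torsion free, of rank $R:=Nn+1$ and slope
$$\mu(F)=-\frac{N}{R}=-\frac{1}{n}+\frac{1}{nR}.$$
If it is not $\mu$-stable, it has a torsion free quotient $Q$ of rank
$0<r<R$ with $\mu(Q)\leq\mu(F)$. Choose one with $r$ minimal; then $Q$
is $\mu$-stable. The number $\mu(Q)+\frac{1}{n}$ is an integer
multiple of $\frac{1}{nr}$, and it is at most
$\frac{1}{nR}<\frac{1}{nr}$. Therefore $\mu(Q)\leq-1/n$.

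In particular $\Hom(I,Q)=0$, so the map $F\rightarrow Q$ is non-zero
on some summand $A_j$ of $B$. By Lemma~\ref{schur} it takes $A_j$
isomorphically onto $Q$, and it is zero on the other summands. Thus
the projection $B\rightarrow A_j$ extends to $F$. This means that
$e_j=0$, a contradiction.
\end{prf}

\subsection{The proof of Proposition~\ref{vanishing}}

Suppose that the number~(\ref{equal}) is positive on $U$. Choose
$N:=g+1$ distinct points $A_1,\ldots,A_N$ of $U$ and non-zero classes
$e_i\in\Ext^1(I,A_i)$, and form the extension~(\ref{extension}). By
Lemma~\ref{stable}, (\ref{ext}), and~(\ref{pairings}),
$$\dim\Ext^1(F,F)=(v+Nw)^2+2=2g.$$
By Lemma~\ref{schur} and~(\ref{ext}),
$$\Ext^1(B,B)=\bigoplus_i\Ext^1(A_i,A_i)$$
has dimension $2g+2$. We compare these two spaces inside
$\Ext^1(B,F)$, using the exact sequences
$$\Hom(B,I)\xrightarrow{\ e\circ-\ }\Ext^1(B,B)
\xrightarrow{\ \iota\circ-\ }\Ext^1(B,F),$$
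$$\Ext^1(F,F)\xrightarrow{\ -\circ\iota\ }\Ext^1(B,F)
\xrightarrow{\ -\circ e\ }\Ext^2(I,F).$$

For $\phi=(\phi_i)\in\Hom(B,I)$, the components of $e\circ\phi$ are
the classes $e_i\circ\phi_i$, which vanish by Lemma~\ref{petri}. The
first sequence therefore embeds $\Ext^1(B,B)$ as a subspace
$V\subset\Ext^1(B,F)$.

For $\xi=(\xi_i)\in\Ext^1(B,B)$, the components of $\xi\circ e$ are
the classes $\xi_i\circ e_i$, which also vanish by Lemma~\ref{petri}.
So $(\iota\circ\xi)\circ e=0$, and the second sequence shows that $V$
lies in the image of $\Ext^1(F,F)$. This gives $2g+2\leq 2g$, which is
absurd.

Hence for $A\in U$ all the groups
$\Ext^i(A,I)=\HH^i(S,A^{\vee}\otimes I_Z)$ vanish, and the proposition
holds with $E:=A^{\vee}$.\hfill$\Box$

\section{Construction of the fibration}

\subsection{Theta divisors}

Since $\HH^1(X,\cO_X)=0$, there is a unique line bundle $L$ on
$X=\Hilb^gS$ with first Chern class $\ell:=C-n\delta$.

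\begin{lem}
\label{bpf}
The line bundle $L$ is generated by its global sections.
\end{lem}

\begin{prf}
Let $\mathcal{Z}\subset S\times X$ be the universal subscheme and
$p:\mathcal{Z}\rightarrow X$ the projection, which is finite and flat
of degree $g$. Given $Z\in X$, choose $E$ as in
Proposition~\ref{vanishing}. The tautological bundle
$E^{[g]}:=p_*\mathrm{pr}_S^*E$ has rank $gn$ and fibre $\HH^0(Z,E|_Z)$
at $Z$. The standard formula for the determinant of a finite flat
push-forward gives
$$\det E^{[g]}\cong\mathrm{Nm}_p(\mathrm{pr}_S^*\cO(C))\otimes
(\det p_*\cO_{\mathcal{Z}})^{\otimes n}\cong L.$$
Here the norm is represented by the divisor of subschemes meeting $C$,
and $\det p_*\cO_{\mathcal{Z}}$ has class $-\delta$ because the
discriminant of $p$ is the divisor of non-reduced subschemes.

Since $\HH^0(S,E\otimes I_Z)=\HH^1(S,E\otimes I_Z)=0$, the evaluation
map
$$\HH^0(S,E)\otimes\cO_X\rightarrow E^{[g]}$$
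is an isomorphism on the fibres over $Z$. So the two bundles have the
same rank, and the determinant of this map is a section of $L$ which
does not vanish at $Z$.
\end{prf}

\subsection{The proof of Theorem~\ref{main}}

Apply~(\ref{fujiki}) to $t\ell+a$. Since $q(\ell)=0$ we have
$q(t\ell+a)=2tq(\ell,a)+q(a)$, and comparing the coefficients of
$t^{g+1}$ and of $t^g$ gives
\begin{equation}
\label{polarized}
\int_X\ell^{g+1}a^{g-1}=0\qquad\mbox{and}\qquad
\int_X\ell^ga^g=g!\,q(\ell,a)^g
\end{equation}
for all $a\in\HH^2(X,\CC)$. Fix an ample class $h$ on $X$. Because $C$
is primitive in the unimodular lattice $\HH^2(S,\ZZ)$, we can also fix
a class $x\in\HH^2(S,\ZZ)$ with $q(\ell,x)=C\cdot x=1$.

By Lemma~\ref{bpf}, the common zero locus of $g+1$ general sections of
$L$ is either empty or of pure dimension $g-1$. Its degree with
respect to $h$ is zero by~(\ref{polarized}), so it is empty. The
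sections therefore define a morphism
$$\pi:X\rightarrow\PP^g\qquad\mbox{with}\qquad\pi^*\cO(1)\cong L.$$
Taking $a=x$ in~(\ref{polarized}) shows that $\ell^g\neq 0$, so $\pi$
is surjective. A general fibre $T$ is smooth, of pure dimension $g$
and class $\ell^g$, and hence
\begin{equation}
\label{fibre}
\int_Ta^g=g!\,q(\ell,a)^g.
\end{equation}

Next take $a=h+s\sigma+t\bar{\sigma}$. The right hand side
of~(\ref{fibre}) does not depend on $s$ and $t$, as $\ell$ has type
$(1,1)$. The coefficient of $st$ gives
$$\int_T\sigma\bar{\sigma}h^{g-2}=0.$$
If we represent $h$ by a K{\"a}hler form, this integral is a positive
multiple of the squared $L^2$-norm of $\sigma|_T$. So $\sigma|_T=0$.
It follows that $\sigma$ identifies the tangent bundle of $T$ with its
conormal bundle, which is trivial because $T$ is a fibre. A connected
compact K{\"a}hler manifold with trivial tangent bundle is a complex
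torus, so the components $T_1,\ldots,T_m$ of $T$ are Lagrangian tori.

It remains to show that the fibres are connected. Over its set of
regular values $\pi$ is a differentiable fibre bundle, whose total
space is Zariski open in $X$ and hence connected. Monodromy therefore
permutes the $T_i$ transitively, and they are homologous in $X$.
Taking $a=x$ in~(\ref{fibre}) we obtain
$$m\int_{T_1}x^g=g!.$$
The integral cohomology of the torus $T_1$ is an exterior algebra on
$\HH^1(T_1,\ZZ)$. Thus $x|_{T_1}$ is a sum of commuting integral
classes of square zero, and its $g$th power is divisible by $g!$. We
conclude that $m=1$. The finite map in the Stein factorization of
$\pi$ is then birational, and it is an isomorphism because $\PP^g$ is
normal. So all fibres of $\pi$ are connected, and Theorem~\ref{main}
is proved.\hfill$\Box$

\begin{rmk}
Since $\pi_*\cO_X=\cO_{\PP^g}$, we have $h^0(X,L)=g+1$, and $\pi$ is
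the map given by the complete linear system $|L|$. As for any
Lagrangian fibration on a projective symplectic manifold, every
irreducible component of every singular fibre is also Lagrangian, of
dimension $g$ (Matsushita~\cite{matsushita00}).
\end{rmk}

\begin{rmk}
The hypothesis $n\geq 2$ entered only through Lemma~\ref{free}. When
$n=1$ the points of $M$ are the sheaves $I_y(-C)$ for $y\in S$, which
are not locally free. In that case $|L|$ defines only a rational
fibration (see~\cite{markushevich06}).
\end{rmk}

\end{document}
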